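\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\Der{\operatorname{Der}}
\newcommand\pdeg{\operatorname{pdeg}}
\newcommand\one{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Inductive Freeness of Ziegler Restrictions]
{Inductive Freeness of Ziegler Restrictions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ziegler from 1989 attaches a free multiarrangement to each
hyperplane of a free arrangement $\CA$. Hoge and R\"ohrle proved that this
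multiarrangement is inductively free whenever $\CA$ is. We give a simpler
proof of their theorem, over an arbitrary field. Every Euler restriction in
the induction is identified in the same way, by restricting a module of
derivations to a hyperplane.

The argument also yields their companion results on recursively free
arrangements and on arrangements with a free deletion.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The restriction of a free arrangement to one of its hyperplanes need not be
free. Ziegler \cite{Z} discovered that freeness does survive if the
hyperplanes of the restriction are counted with multiplicities.

\begin{defn}
\label{def:kappa}
Let $H$ be a hyperplane of an arrangement $\CA$. For $Y$ in the restriction
$\CA^H$, let $\kappa(Y)$ be the number of $K \in \CA \setminus \{H\}$ with
$K \cap H = Y$. The multiarrangement
\[
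Z(\CA,H) := (\CA^H,\kappa)
\]
is the \emph{Ziegler restriction} of $\CA$ to $H$.
\end{defn}

\begin{theorem}[{\cite[Thm.~11]{Z}}]
\label{thm:ziegler}
If $\CA$ is free with exponents $\{1,e_2,\ldots,e_\ell\}$, then $Z(\CA,H)$
is free with exponents $\{e_2,\ldots,e_\ell\}$ for every $H \in \CA$.
\end{theorem}

Hoge and R\"ohrle asked in \cite{HR18} whether inductive freeness is
inherited in the same way, and they showed in \cite{HR22} that it is.
The purpose of this note is to simplify the proof.

\begin{theorem}[{\cite[Thm.~1.3]{HR22}}]
\label{thm:main}
Let $\CA$ be an inductively free arrangement. Then $Z(\CA,H_0)$ is
inductively free for every $H_0 \in \CA$.
\end{theorem}

The proof in \cite{HR22}, the only earlier one known to us, is an induction
on $|\CA|$. One removes a hyperplane $H$ as in the definition of inductive
freeness. The work lies in showing that certain Euler restrictions are
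Ziegler restrictions of $\CA^H$, and this is done by two separate arguments.
For $H \ne H_0$, one passes to the localizations of rank three, which are
free, and computes their exponents and those of their deletions and
restrictions \cite[Lem.~2.12]{HR22}. For $H = H_0$, Abe's free surjection
theorem \cite[Thm.~1.13]{A20} and Saito's criterion produce a basis for each
multiplicity between the simple one and $\kappa$ \cite[Lem.~3.16]{HR22}.
The Euler multiplicities are then obtained from concentrated multiplicities,
by the proof of \cite[Cor.~3.8]{HR18}. The identification in this second case
also occurs in Abe's proof of his division theorem \cite[\S 3]{A16}, where it
is derived from estimates for second Betti numbers.

We keep the induction of Hoge and R\"ohrle and replace both arguments by a
single one. It rests on two observations, each proved in a few lines.
First, an Euler restriction can be recognized from the restriction of the
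module of derivations (Lemma \ref{lem:euler}). Second, the module of a
Ziegler restriction of a free arrangement is the restriction of \emph{any}
submodule which supplements the Euler derivation and is tangent to the
hyperplane to second order (Lemma \ref{lem:ziegler}). The two cases of the
induction correspond to two evident choices of this submodule. No basis is
constructed and no local exponents are computed. Besides Theorem
\ref{thm:ziegler}, we rely only on the results needed to define inductive
freeness.

Section \ref{sec:prelim} collects the definitions and two classical facts.
The two lemmas are in Section \ref{sec:restrictions}, and Theorem
\ref{thm:main} is deduced in Section \ref{sec:proof}. Section
\ref{sec:complements}, on which nothing earlier depends, recovers
\cite[Thms.~1.6 and 1.7]{HR22}.

\section{Recollections and Preliminaries}
\label{sec:prelim}

\subsection{}
Let $V$ be a vector space of dimension $\ell$ over a field $\BBK$, with
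coordinate ring $S = \BBK[x_1,\ldots,x_\ell]$. An \emph{arrangement} $\CA$ is
a finite set of linear hyperplanes $H = \ker \alpha_H$ of $V$. For an
intersection $X$ of members of $\CA$, put
\[
\CA_X := \{H \in \CA \mid X \subseteq H\}, \qquad
\CA^X := \{X \cap H \mid H \in \CA \setminus \CA_X\}.
\]
A \emph{multiarrangement} $(\CA,\mu)$ is an arrangement together with a
function $\mu : \CA \to \BBZ_{\ge 1}$. We write $|\mu| := \sum_H \mu(H)$ and
$Q(\CA,\mu) := \prod_H \alpha_H^{\mu(H)}$, and we compare multiplicities
pointwise. We identify $\CA$ with $(\CA,\one)$, where $\one$ is the constant
multiplicity $1$.

The module $\Der(S)$ of $\BBK$-derivations of $S$ has the basis
$D_i = \partial/\partial x_i$ and is graded by the degree $\pdeg$ of the
coefficients. One calls $(\CA,\mu)$ \emph{free} if the graded $S$-module
\[
D(\CA,\mu) := \{\theta \in \Der(S) \mid
\theta(\alpha_H) \in \alpha_H^{\mu(H)} S \text{ for all } H \in \CA\}
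\]
is free. The degrees $e_1,\ldots,e_\ell$ of a homogeneous basis then form the
multiset $\exp(\CA,\mu)$ of \emph{exponents}, and $D(\CA,\mu)$ has Hilbert
series $\sum_i t^{e_i}/(1-t)^\ell$. Inclusions between exponents are meant as
inclusions of multisets.

\subsection{}
Let $X \subseteq V$ be a subspace with vanishing ideal $I_X$ and coordinate
ring $S_X = S/I_X$. A derivation $\theta$ is \emph{tangent} to $X$ if
$\theta(I_X) \subseteq I_X$. It then induces a derivation $\theta|_X$ of
$S_X$. For a module $M$ of such derivations we write
\[
M|_X := \{\theta|_X \mid \theta \in M\}.
\]
The members of $D(\CA,\mu)$ are tangent to all intersections of hyperplanes
of $\CA$. Restriction respects the grading. It sends the Euler derivation
$\theta_E = \sum_i x_i D_i$ to the Euler derivation of $X$, again denoted by
$\theta_E$. It is also transitive: if $\theta$ is tangent to $X$ and to
$Y \subseteq X$, then $(\theta|_X)|_Y = \theta|_Y$. For a hyperplane $H$, we
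have $\theta|_H = 0$ if and only if $\theta \in \alpha_H \Der(S)$.

\subsection{}
The following construction is due to Abe, Terao and Wakefield \cite{ATW}.

\begin{defn}
\label{def:euler}
Let $(\CA,\mu)$ be a multiarrangement and let $Y \in \CA$. The
\emph{deletion} at $Y$ is obtained by lowering $\mu(Y)$ by one, and
discarding $Y$ if the result is zero.

For $X \in \CA^Y$, choose coordinates with $Y = \{x_1 = 0\}$ and
$X = \{x_1 = x_2 = 0\}$. Then $(\CA_X,\mu|_{\CA_X})$ involves only $x_1$ and
$x_2$. By \cite[Prop.~2.1]{ATW}, its module of derivations has a homogeneous
basis
\begin{equation}
\label{eq:local}
\theta_X,\ \psi_X,\ D_3,\ \ldots,\ D_\ell,
\end{equation}
where $\theta_X$ and $\psi_X$ are derivations of $\BBK[x_1,x_2]$, and $x_1$
divides $\psi_X$ but not $\theta_X$. Put $\mu^*(X) := \pdeg \theta_X$.
The multiarrangement $(\CA^Y,\mu^*)$ is the \emph{Euler restriction} of
$(\CA,\mu)$ to $Y$.
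\end{defn}

For $\mu = \one$ one may take $\theta_X = x_1D_1 + x_2D_2$, so that
$\mu^* = \one$. Hence the next result contains Terao's Addition Deletion
Theorem \cite{T}, \cite[Thm.~4.51]{OT}.

\begin{theorem}[{\cite[Thm.~0.8]{ATW}}]
\label{thm:add-del}
For a multiarrangement $(\CA,\mu)$ and $Y \in \CA$, each of the following
assertions is a consequence of the other two:
\begin{itemize}
\item[(i)] $(\CA,\mu)$ is free with exponents
$\{b_1,\ldots,b_{\ell-1},b+1\}$;
\item[(ii)] its deletion at $Y$ is free with exponents
$\{b_1,\ldots,b_{\ell-1},b\}$;
\item[(iii)] its Euler restriction to $Y$ is free with exponents
$\{b_1,\ldots,b_{\ell-1}\}$.
\end{itemize}
\end{theorem}

\begin{defn}[{\cite[Def.~0.9]{ATW}}]
\label{def:indfree}
The \emph{inductively free} multiarrangements are those generated from the
empty arrangements by the following rule. If, for some $Y \in \CA$, the
deletion and the Euler restriction of $(\CA,\mu)$ are inductively free, and
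the exponents of the restriction are contained in those of the deletion, then
$(\CA,\mu)$ is inductively free.
\end{defn}

Since $\one^* = \one$, for simple arrangements this is the usual notion
\cite[Def.~4.53]{OT}.

\subsection{}
For $H \in \CA$, put
$D_H(\CA) := \{\theta \in D(\CA) \mid \theta(\alpha_H) = 0\}$. Then
\begin{equation}
\label{eq:split}
D(\CA) = S\theta_E \oplus D_H(\CA),
\end{equation}
the projection onto the second summand being
$\theta \mapsto \theta - (\theta(\alpha_H)/\alpha_H)\,\theta_E$.
As Ziegler observed, every arrangement satisfies
\begin{equation}
\label{eq:incl}
D_H(\CA)|_H \subseteq D(Z(\CA,H)).
\end{equation}
Indeed, the $\kappa(Y)$ hyperplanes of $\CA \setminus \{H\}$ through
$Y \in \CA^H$ have equations $\beta + c\,\alpha_H$, with $\beta$ fixed and
distinct $c \in \BBK$. For $\theta \in D_H(\CA)$, each of these divides
$\theta(\beta + c\,\alpha_H) = \theta(\beta)$. So $\beta^{\kappa(Y)}$ divides
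$\theta(\beta)$ modulo $\alpha_H$.

The next two facts are part of the standard proofs of the theorems of Ziegler
and Terao, cf.~\cite[Thm.~1.34]{Y} and \cite[\S 4.3]{OT}. For completeness we
deduce them from the statements above.

\begin{lemma}
\label{lem:onto}
Let $H \in \CA$ and $\CA' = \CA \setminus \{H\}$.
\begin{itemize}
\item[(i)] If $\CA$ is free, then $D_H(\CA)|_H = D(Z(\CA,H))$.
\item[(ii)] If $\CA'$ and $\CA^H$ are free and
$\exp \CA^H \subseteq \exp \CA'$, then $D(\CA)|_H = D(\CA^H)$.
\end{itemize}
\end{lemma}

\begin{proof}
In both parts the left side is a graded submodule of the right side, so it
suffices to compare Hilbert series. The restriction maps have kernels
$\alpha_H D_H(\CA)$ and $\alpha_H D(\CA')$, respectively. In the notation of
Theorems \ref{thm:ziegler} and \ref{thm:add-del}, their images therefore have
the series
\[
\frac{(1-t)\sum_{i \ge 2} t^{e_i}}{(1-t)^\ell}
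\qquad \text{and} \qquad
\frac{\bigl(\sum_i t^{b_i} + t^{b+1}\bigr)
- t\bigl(\sum_i t^{b_i} + t^{b}\bigr)}{(1-t)^\ell}.
\]
These equal $\sum_{i \ge 2} t^{e_i}/(1-t)^{\ell-1}$ and
$\sum_i t^{b_i}/(1-t)^{\ell-1}$, as required.
\end{proof}

\section{Restrictions of Modules of Derivations}
\label{sec:restrictions}

Our first lemma recognizes an Euler restriction, with no hypothesis of
freeness. One of the two inequalities in its proof comes from
\cite[Prop.~2.2]{ATW}; for the free case, compare \cite[Thm.~0.6]{ATW}.

\begin{lemma}
\label{lem:euler}
Let $(\CA,\mu)$ be a multiarrangement, let $Y \in \CA$, and let $\nu$ be a
multiplicity on $\CA^Y$. If $D(\CA,\mu)|_Y = D(\CA^Y,\nu)$, then
$\nu = \mu^*$.
\end{lemma}

\begin{proof}
Fix $X \in \CA^Y$. In the notation of Definition \ref{def:euler}, we have
$\psi_X|_Y = 0$ and $\theta_X|_Y = c\,x_2^{\mu^*(X)} D_2$ with
$c \in \BBK^\times$.

Let $f$ be the product of the $\alpha_K^{\mu(K)}$ over
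$K \in \CA \setminus \CA_X$. Then $f\theta_X \in D(\CA,\mu)$, so
$(f\theta_X)|_Y \in D(\CA^Y,\nu)$. Since $x_2$ does not divide $f|_Y$, we get
$\nu(X) \le \mu^*(X)$.

Conversely, $Q(\CA^Y,\nu) D_2$ lies in $D(\CA^Y,\nu)$. So it is the
restriction of a member of $D(\CA,\mu)$, which is an $S$-linear combination
of the derivations \eqref{eq:local}. Hence $x_2^{\mu^*(X)}$ divides
$Q(\CA^Y,\nu)$, that is, $\mu^*(X) \le \nu(X)$.
\end{proof}

The second lemma allows other submodules in Lemma \ref{lem:onto}(i).

\begin{lemma}
\label{lem:ziegler}
Let $\CB$ be a free arrangement in $V$ and let $Y \in \CB$. Suppose that $N$
is a submodule of $D(\CB)$ with
\[
D(\CB) = S\theta_E + N
\qquad \text{and} \qquad
\theta(\alpha_Y) \in \alpha_Y^2 S \ \text{ for all } \theta \in N.
\]
Then $N|_Y = D(Z(\CB,Y))$.
\end{lemma}

\begin{proof}
By the first condition, the projection
$p(\theta) = \theta - (\theta(\alpha_Y)/\alpha_Y)\,\theta_E$ maps $N$ onto
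$D_Y(\CB)$. By the second, $p(\theta)|_Y = \theta|_Y$ for $\theta \in N$.
Thus $N|_Y = D_Y(\CB)|_Y$, and Lemma \ref{lem:onto}(i) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $|\CA|$, in all dimensions at once. If $\CA = \{H_0\}$,
then $Z(\CA,H_0)$ is empty. So let $|\CA| \ge 2$. Choose $H \in \CA$ such
that $\CA' := \CA \setminus \{H\}$ and $\CB := \CA^H$ are inductively free
and $\exp \CB \subseteq \exp \CA'$. Both are non-empty and have fewer
hyperplanes than $\CA$, so all their Ziegler restrictions are inductively
free. Let $E$ be $\exp \CB$ with one entry $1$ removed. By Theorem
\ref{thm:ziegler}, $\exp Z(\CB,Y) = E$ for every $Y \in \CB$.

Put $M := D_{H_0}(\CA)$, so that $D(\CA) = S\theta_E \oplus M$ by
\eqref{eq:split}. Restricting to $H$ and using Lemma \ref{lem:onto}(ii), we
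obtain
\begin{equation}
\label{eq:key}
D(\CB) = S_H\,\theta_E + M|_H.
\end{equation}

\smallskip
\noindent\emph{Case 1: $H \ne H_0$.}
Put $Y := H \cap H_0$. The module $N := M|_H$ annihilates $\alpha_{H_0}|_H$,
which is an equation of $Y$ in $H$. So, by \eqref{eq:key}, Lemma
\ref{lem:ziegler} applies to $N$. Together with Lemma \ref{lem:onto}(i) and
the transitivity of restriction, it gives
\[
D(Z(\CA,H_0))|_Y = (M|_{H_0})|_Y = (M|_H)|_Y = D(Z(\CB,Y)).
\]
As $(\CA^{H_0})^Y = \CA^Y = \CB^Y$, Lemma \ref{lem:euler} shows that the
Euler restriction of $Z(\CA,H_0)$ to $Y$ is $Z(\CB,Y)$. The deletion at $Y$
is $Z(\CA',H_0)$, by Definition \ref{def:kappa}. Both are inductively free.
Removing an entry $1$ from each side of $\exp \CB \subseteq \exp \CA'$ gives
$E \subseteq \exp Z(\CA',H_0)$. Hence $Z(\CA,H_0)$ is inductively free.

\smallskip
\noindent\emph{Case 2: $H = H_0$.}
Now $Z(\CA,H_0) = (\CB,\kappa)$. We show by induction on $|\mu|$ that, for
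$\one \le \mu \le \kappa$, the multiarrangement $(\CB,\mu)$ is inductively
free and its exponents contain $E$. This holds for $\mu = \one$. Otherwise
pick $Y \in \CB$ with $\mu(Y) \ge 2$. By \eqref{eq:incl},
\[
M|_H \subseteq D(\CB,\kappa) \subseteq D(\CB,\mu) \subseteq D(\CB).
\]
So, by \eqref{eq:key} and the choice of $Y$, Lemma \ref{lem:ziegler} applies
to $N := D(\CB,\mu)$ and gives $D(\CB,\mu)|_Y = D(Z(\CB,Y))$. By Lemma
\ref{lem:euler}, the Euler restriction of $(\CB,\mu)$ to $Y$ is $Z(\CB,Y)$,
which is inductively free with exponents $E$. By the induction on $|\mu|$,
the deletion at $Y$ is inductively free and its exponents contain $E$.
Definition \ref{def:indfree} and Theorem \ref{thm:add-del} give the same for
$(\CB,\mu)$. Taking $\mu = \kappa$ completes the proof.
\end{proof}

\begin{remark}
\label{rem:used}
To identify the Euler restrictions, Case 2 uses only that $\CB$ is free and
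that $D(\CA)|_H = D(\CB)$. Case 1 uses in addition that $\CA$ is free.
\end{remark}

\section{Complements}
\label{sec:complements}

Remark \ref{rem:used} leads to two further results of Hoge and R\"ohrle.

\subsection{Recursive freeness}
The \emph{recursively free} multiarrangements are generated from the empty
ones by two rules \cite[Def.~2.21]{HRS}. The first is that of Definition
\ref{def:indfree}. The second is the same rule with the roles of $(\CA,\mu)$
and its deletion exchanged. Applying both rules to simple arrangements only,
one obtains the recursively free arrangements of \cite[Def.~4.60]{OT}.

\begin{corollary}[{\cite[Thm.~1.6]{HR22}}]
\label{cor:rec}
Every Ziegler restriction of a recursively free arrangement is recursively
free.
\end{corollary}

\begin{proof}
Let $\mathcal C$ be the class of recursively free arrangements for which the
assertion holds. It contains the empty arrangements, and Cases 1 and 2 above,
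read with ``recursively'' for ``inductively'', show that it is closed under
the first rule. For the second, suppose that $\CA$ and $\CA^H$ lie in
$\mathcal C$ and that $\exp \CA^H \subseteq \exp \CA$. By Theorem
\ref{thm:add-del}, the hypotheses of Lemma \ref{lem:onto}(ii) hold. Let
$H_0 \in \CA' = \CA \setminus \{H\}$ and $Y = H \cap H_0$. As in Case 1, the
deletion and the Euler restriction of $Z(\CA,H_0)$ at $Y$ are $Z(\CA',H_0)$
and $Z(\CA^H,Y)$. By Theorem \ref{thm:ziegler},
$\exp Z(\CA^H,Y) \subseteq \exp Z(\CA,H_0)$. So $Z(\CA',H_0)$ is recursively
free, and $\CA' \in \mathcal C$.
\end{proof}

\subsection{Arrangements with a free deletion}
When $\CA$ is not assumed to be free, Lemma \ref{lem:onto}(ii) has to be
replaced by Abe's free surjection theorem. We include an elementary proof,
which follows Abe's principle of lifting locally first.

\begin{theorem}[{\cite[Thm.~1.13]{A20}}]
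\label{thm:abe}
Let $H \in \CA$. If $\CA' = \CA \setminus \{H\}$ is free, then
$D(\CA)|_H = D(\CA^H)$.
\end{theorem}

\begin{proof}
Regard $\Der(S_H) = S_H \otimes H$ as a submodule of
$S_H \otimes V = \Der(S)/\alpha_H \Der(S)$. Since $H \notin \CA'$, the image
$F$ of $D(\CA')$ in $S_H \otimes V$ is isomorphic to
$D(\CA')/\alpha_H D(\CA')$. So $F$ is a free $S_H$-module.

Let $\eta \in D(\CA^H)$ and consider the ideal
$J := \{g \in S_H \mid g\eta \in F\}$. It contains $Q(\CA')|_H$, whose prime
factors are the equations $\alpha_Y$ of the $Y \in \CA^H$. For each such $Y$,
\eqref{eq:split} gives $\eta \in S_H\theta_E + S_H \otimes Y$, so $\eta$
lifts to $S\theta_E + S \otimes Y \subseteq D(\CA_Y)$. Hence $J$ contains
$Q(\CA \setminus \CA_Y)|_H$, which is not divisible by $\alpha_Y$. Thus the
members of $J$ have no common prime factor.

The coordinates of $\eta$ in a basis of $F$ are rational functions whose
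reduced denominators divide every member of $J$. So they are polynomials,
and $\eta$ has a preimage in $D(\CA')$. This preimage is tangent to $H$,
because $\eta \in S_H \otimes H$, and therefore lies in $D(\CA)$.
\end{proof}

A multiarrangement is \emph{additively free} if it can be reduced to the empty
one by successive deletions, all multiarrangements in the sequence being free.

\begin{corollary}[{\cite[Thm.~1.7]{HR22}}]
Let $H \in \CA$ be such that $\CA \setminus \{H\}$ is free. Then each of
inductive, recursive and additive freeness passes from $\CA^H$ to $Z(\CA,H)$.
\end{corollary}

\begin{proof}
We may assume that $\CB = \CA^H$ is free and non-empty. By Theorem
\ref{thm:abe} and Remark \ref{rem:used}, the Euler restriction of
$(\CB,\mu)$ to $Y$ is $Z(\CB,Y)$ whenever $\one \le \mu \le \kappa$ and
$\mu(Y) \ge 2$. The induction in Case 2 then shows that every $(\CB,\mu)$
with $\one \le \mu \le \kappa$ is free, which settles additive freeness. If
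$\CB$ is inductively or recursively free, then so is each $Z(\CB,Y)$, by
Theorem \ref{thm:main} or Corollary \ref{cor:rec}. The same induction carries
this property from $\one$ to $\kappa$.
\end{proof}

\end{document}
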